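\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\1}{{\mathbf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Stable Recovery from Sorted Projections]{Stable Recovery from Sorted Projections: The Sharp Distortion of the Sliced 1-Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, how much the sliced $1$-Wasserstein distance distorts the $1$-Wasserstein distance between $n$-point sets in $\R^d$. For every fixed $d\geq2$ the distortion is $n^{1-1/d}$, whereas the previous upper bounds were at least quadratic in $n$. In particular, the sliced Wasserstein distance between persistence diagrams with at most $n$ points has distortion $n^{1/2}$, up to logarithmic factors. We next treat the quadratic cost, for which the distortion was known to lie between $n^{1/2}$ and $n^2$, and we lower the upper bound to $n^{3/4+o(1)}$, uniformly in $d$. As in the strong RIP approach to phase retrieval, the main proof discards a set of measurements that depends on the signals and shows that the rest suffices.
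\end{abstract}
\maketitle

\section{Introduction}

Let $X=(x_1,\ldots,x_n)$ and $Y=(y_1,\ldots,y_n)$ be point clouds in $\R^d$, with repetitions allowed and with the order of the points ignored. For $p\in\{1,2\}$ their Wasserstein distance is
$$
W_p(X,Y):=\min_{\pi}\Bigl(\sum_{i=1}^n|x_i-y_{\pi(i)}|^p\Bigr)^{1/p},
$$
where $\pi$ runs over all permutations. Suppose that we observe only the vectors $\beta_\theta(X)\in\R^n$ obtained by sorting the numbers $\theta\cdot x_i$. Put $W_p(\theta):=\|\beta_\theta(X)-\beta_\theta(Y)\|_p$, which is the Wasserstein distance between the projected clouds. The {\em sliced Wasserstein distance} is
$$
\SW_p(X,Y):=\Bigl(\int_{\Sp^{d-1}}W_p(\theta)^p\,d\theta\Big/\int_{\Sp^{d-1}}|\theta_1|^p\,d\theta\Bigr)^{1/p},
$$
where $d\theta$ is the uniform probability measure. With this normalization $\SW_p\leq W_p$, with equality when $Y$ is a translate of $X$. The stability of recovery from sorted projections is therefore governed by the {\em distortion}
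$$
D_p(n,d):=\sup\bigl\{W_p(X,Y)/\SW_p(X,Y):\ W_p(X,Y)>0\bigr\}.
$$
The question studied here is: {\em How fast does $D_p(n,d)$ grow with $n$?}

For $p=1$ the question arises in topological data analysis. Carri\`ere, Cuturi and Oudot \cite{CCO} built a kernel for persistence diagrams from $\SW_1$, and they justified it by the bound $D_1(n,2)=O(n^2)$. Carri\`ere and Bauer \cite{CB} showed that some dependence on $n$ is unavoidable. A quadratic bound, with a maximum over $\theta$ in place of the average, is also used in the estimation of Gaussian mixtures \cite{DWYZ}. For general measures in a ball there are H\"older comparisons \cite{Bon,CFMW}, but these give no Lipschitz bound for clouds that are close to each other.

For $p=2$ the question arises for the sorting embedding
$$
\beta_A(X):=(\beta_{a_1}(X),\ldots,\beta_{a_m}(X)),\qquad A=[a_1,\ldots,a_m]^\top,
$$
of Balan, Haghani and Singh \cite{BHS}. Dym, Wellershoff, Tsoukanis, Freeman and Balan \cite{DWTFB} proved that its distortion is $O(n^2)$ for suitable $A$ and $\Omega(n^{1/2})$ for every $A$. To our knowledge, no upper bound below $n^2$ was available for either value of $p$.

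We settle the case $p=1$. Theorem \ref{th:main} states that for every $d\geq2$ and $n\geq 3$,
$$
c_d\,\frac{n^{1-1/d}}{(\log n)^{d+1}}\leq D_1(n,d)\leq C_d\,n^{1-1/d}(\log n)^{C_d}.
$$
No assumption is made on the diameter or the separation of the points. For $p=2$ we prove $D_2(n,d)\leq C_\epsilon n^{3/4+\epsilon}$, with $C_\epsilon$ independent of $d$. This does not close the gap in \cite{DWTFB}: the exponent for $p=2$ is left in $[1/2,3/4]$. In fixed dimension both upper bounds hold, up to logarithmic factors, with polynomially many random directions.

Our approach has an analogue in real phase retrieval, which is the case $n=2$ of the problem \cite{BT}. Indeed, for $X=(x,-x)$ the vector $\beta_\theta(X)$ records exactly $|\theta\cdot x|$. Gao, Wang and Xu \cite{GWX} obtain stability there by splitting the measurements into two classes that depend on the signals and dropping one class. The strong RIP of Voroninski and Xu \cite{VX} guarantees that the other class is enough.

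For $n$ points we make such a split separately near each location in $\R^d$. The directions we drop include those in which too many other locations have the same projection. The role of the strong lower RIP is taken by Lemma \ref{le:strong}. It says that the local difference of mass between $X$ and $Y$ is still detected when only one spherical cap of directions is kept, at a price proportional to the number of nearby points.

\section{Auxiliary Results}

Throughout, $d\geq2$ and $n\geq3$. We write $a\lesssim b$ for $a\leq Cb$ and $a\lessapprox b$ for $a\leq C(\log n)^Cb$, where $C$ depends only on $d$. Adding the same far-away point to $X$ and $Y$ leaves $W_p(X,Y)$ unchanged and does not increase $W_p(\theta)$. So $D_p(n,d)$ is nondecreasing in $n$, and we may assume that $n$ is large in terms of $d$. Set
$$
\mu:=\sum_i(\delta_{x_i}-\delta_{y_i}),\quad \omega:=\sum_i(\delta_{x_i}+\delta_{y_i}),\quad h(\theta,t):=\mu(\{x:\theta\cdot x\leq t\}).
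$$
With the convention $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$, we have the standard identities
\begin{equation}\label{eq:h}
W_1(\theta)=\int_\R|h(\theta,t)|\,dt,\qquad \widehat\mu(\rho\theta)=i\rho\int_\R h(\theta,t)e^{-i\rho t}\,dt.
\end{equation}

For a kernel $k$ on $\R^d$ write $k_s:=s^{-d}k(\cdot/s)$, and similarly on $\R$. Fix a real radial function $\chi$ on $\R^d$ such that $\widehat\chi$ is in the Gevrey class of order $2$, equals $1$ for $|\xi|\leq1/2$, and vanishes for $|\xi|\geq1$. Let $\varphi$ be such a function on $\R$. With $B$ the unit ball, define
$$
\psi:=\chi-\chi_2,\qquad \tilde\psi:=\chi_{1/2}-\chi_4,\qquad \widehat\zeta:=\widehat\chi/\widehat{\1_B}.
$$
Here $\widehat{\1_B}$ is analytic, and it is positive for $|\xi|<\pi/2$. The function $\widehat\psi$ is supported in $1/4\leq|\xi|\leq1$, the spectrum of $\tilde\psi$ lies in $1/8\leq|\xi|\leq2$, and $\tilde\psi*\psi=\psi$. All five kernels have compactly supported Gevrey Fourier transforms, so they are $O(e^{-c\sqrt{|x|}})$. Hence we may fix $L:=C(\log n)^2$ so that
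\begin{equation}\label{eq:tail}
\sup_{|x|\geq L}|k(x)|+\int_{|x|\geq L}|k(x)|\,dx\lesssim n^{-20},\qquad k\in\{\chi,\varphi,\psi,\tilde\psi,\zeta\}.
\end{equation}

The first lemma reduces our problem to a single length scale.

\begin{lemma}\label{le:scales}
Let $p\in\{1,2\}$, $W:=W_p(X,Y)>0$ and $s_j:=2^{-j}W$. Then
$$
W^p\lesssim\sum_{1\leq j\leq 2\log_2n+2}s_j^p\,\|\chi_{s_j}*\mu\|_1.
$$
\end{lemma}

\begin{remark}
Multiscale bounds of this kind are classical in matching problems. For $p=2$ the lemma is a form of the known comparison of $W_2^2$ with the Zolotarev distance (see \cite{Rio} for $d=1$). We prove the version we need in the Appendix, using the regularization of Lasry and Lions \cite{LL}.
\end{remark}

If $\nu$ is a finite signed measure on $\R$ with distribution function $F(t):=\nu((-\infty,t])$, then
\begin{equation}\label{eq:BV}
\|F-F*\varphi_s\|_1\lesssim s\,|\nu|(\R).
\end{equation}
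The next lemma goes in the opposite direction: a staircase with few steps is far from smooth.

\begin{lemma}\label{le:stair}
Let $N\geq1$, and suppose that $\nu$ is supported on at most $N$ points of $[-L,L]$. Then
$$
|\nu(\R)|\lesssim LN\,\|F-F*\varphi_{1/16}\|_1+n^{-20}|\nu|(\R).
$$
\end{lemma}
\begin{proof}
Let $G:=\nu*\varphi_{1/16}=(F*\varphi_{1/16})'$ and $M:=\max|G|$. Since $\int G=\nu(\R)$, (\ref{eq:tail}) gives $|\nu(\R)|\lesssim LM+n^{-20}|\nu|(\R)$. By Bernstein's inequality $|G'|\leq16M$. So $|G|\geq M/2$ on some interval of length $1/16$. The atoms cut this interval into at most $N+1$ pieces, of lengths $\ell_i$, and $F$ is constant on each piece. Therefore
$$
\|F-F*\varphi_{1/16}\|_1\geq\frac M8\sum_i\ell_i^2\gtrsim\frac MN. \qedhere
$$
\end{proof}

To pass to finitely many directions we use the following consequence of the relative deviation inequality of Vapnik and Chervonenkis.

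\begin{theorem}[see \cite{BBL}, Section 5]\label{th:VC}
Let $\mathcal C$ be a class of events of VC dimension at most $v$, where $v\geq1$, and let $0<\eta<1/2$. Draw $m\geq Cv\eta^{-1}\log(1/\eta)$ independent samples. With probability at least $1-e^{-v}$, every $E\in\mathcal C$ with $\mathbb P(E)\geq\eta$ contains at least $m\mathbb P(E)/2$ of the samples.
\end{theorem}

\section{Distortion of the Sliced 1-Wasserstein Distance}

\subsection{Local Stability Results}

We work at unit scale. For $z\in\R^d$ and $\Gamma\subseteq\Sp^{d-1}$ set
\begin{gather*}
q(z):=(\chi*\mu)(z),\qquad N(z):=\omega(B(z,L)),\\
I(z,\Gamma):=\int_\Gamma\int_\R\frac{|h(\theta,t)|}{(1+|t-\theta\cdot z|)^2}\,dt\,d\theta.
\end{gather*}
Thus $q(z)$ is the excess of $X$ over $Y$ near $z$. The quantity $I(z,\Gamma)$ is the part of the sliced distance carried by hyperplanes that pass near $z$ and have their normal in $\Gamma$. We first use all directions.

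\begin{lemma}\label{le:weak}
For every $z$ we have $|q(z)|\lesssim I(z,\Sp^{d-1})$.
\end{lemma}
\begin{proof}
We may take $z=0$. Fourier inversion in polar coordinates and (\ref{eq:h}) give
$$
q(0)=c_d\int_{\Sp^{d-1}}\int_\R h(\theta,t)\Bigl(\int_0^\infty i\rho^d\,\widehat\chi(\rho\theta)e^{-i\rho t}\,d\rho\Bigr)dt\,d\theta.
$$
The inner integral is $O((1+|t|)^{-2})$ by two integrations by parts. There are no boundary terms because $d\geq2$.
\end{proof}

For a unit vector $e$ let $\Gamma_e:=\{\theta\in\Sp^{d-1}:\theta\cdot e\geq1/4\}$. The following lemma is our substitute for the strong lower RIP.

\begin{lemma}\label{le:strong}
If $N(z)\geq1$, then for every unit vector $e$ we have
$$
|q(z)|\lessapprox N(z)\,I(z,\Gamma_e)+n^{-10}.
$$
\end{lemma}
\begin{proof}
Take $z=0$ and write $N:=N(0)\leq2n$. Let $\nu_\theta$ be the image of the measure $\chi\mu$ under $x\mapsto\theta\cdot x$, and let $F_\theta$ be its distribution function. For every $\theta$ we have $\nu_\theta(\R)=q(0)$ and $|\nu_\theta|(\R)\lesssim n$. The points outside $B(0,L)$ contribute $O(n^{-19})$ to the total variation. Apply Lemma \ref{le:stair} to the contribution of the points inside, and (\ref{eq:BV}) to that of the points outside. This gives
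$$
|q(0)|\lesssim LN\bigl(\|F_\theta-F_\theta*\varphi_{1/16}\|_1+n^{-19}\bigr).
$$
Put $F_{\theta,\lambda}:=F_\theta*(\varphi_{1/\lambda}-\varphi_{2/\lambda})$, where $\lambda$ runs over the $O(\log n)$ powers of two in $[32,n^{20}]$. Telescoping and using (\ref{eq:BV}) again, we get
\begin{equation}\label{eq:tel}
|q(0)|\lesssim LN\Bigl(\sum_\lambda\|F_{\theta,\lambda}\|_1+n^{-19}\Bigr)\qquad\text{for every }\theta.
\end{equation}

We next express $F_{\theta,\lambda}$ through $h$. Let $b(\rho):=\widehat\varphi(\rho)-\widehat\varphi(2\rho)$, which is supported in $1/4\leq|\rho|\leq1$. Then
\begin{gather*}
F_{\theta,\lambda}(t)=\frac1\pi\,\mathrm{Re}\int_0^\infty b(\rho/\lambda)\frac{\widehat{\nu_\theta}(\rho)}{i\rho}e^{i\rho t}\,d\rho,\\
\widehat{\nu_\theta}(\rho)=(2\pi)^{-d}\int\widehat\chi(\rho\theta-\xi)\widehat\mu(\xi)\,d\xi.
\end{gather*}
Write $\xi=(\rho+u)\theta'$ in polar coordinates and use (\ref{eq:h}). We obtain
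$$
F_{\theta,\lambda}(t)=c_d\,\mathrm{Re}\int_{\Sp^{d-1}}\int_\R K(\theta,t;\theta',t')\,h(\theta',t')\,dt'\,d\theta',
$$
where
$$
K:=\iint b(\rho/\lambda)\frac{(\rho+u)^d}{\rho}\,\widehat\chi\bigl(\rho(\theta-\theta')-u\theta'\bigr)\,e^{i\rho(t-t')-iut'}\,d\rho\,du
$$
and the integral is over $\rho>0$, $\rho+u>0$. On the support of the integrand, $\lambda/4\leq\rho\leq\lambda$ and $|\rho\theta-\xi|\leq1$. Hence $|u|\leq1$ and $|\theta-\theta'|\leq2/\rho\leq8/\lambda$. It follows that the derivatives $\partial_\rho^j\partial_u^l$ of the amplitude are $O(\lambda^{d-1-j})$ for $j,l\leq2$. Integration by parts in $\rho$ and $u$ yields
$$
|K|\lesssim\frac{\lambda^d\,\1_{\{|\theta-\theta'|\leq8/\lambda\}}}{(1+\lambda|t-t'|)^2(1+|t'|)^2}.
$$
In particular $\iint|K|\,dt\,d\theta\lesssim(1+|t'|)^{-2}$. Moreover $8/\lambda\leq1/4$, so $K\neq0$ and $\theta\cdot e\geq1/2$ imply $\theta'\in\Gamma_e$. Thus
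$$
\int_{\theta\cdot e\geq1/2}\|F_{\theta,\lambda}\|_1\,d\theta\lesssim I(0,\Gamma_e).
$$
Averaging (\ref{eq:tel}) over $\{\theta\cdot e\geq1/2\}$ finishes the proof.
\end{proof}

It remains to decide which directions to keep at each location. We do this by removing rich flats greedily, a standard device in incidence geometry.

\begin{lemma}\label{le:split}
Let $Z\subset\R^d$ be a finite $1$-separated set and let $T\geq1$. There are a partition $Z=Z_0\cup Z_1$ and unit vectors $e(z)$, $z\in Z_1$, such that every slab $\Sigma=\{x:|\theta\cdot x-t|\leq1\}$ satisfies
$$
\#(Z_0\cap\Sigma)\leq T^{d-1},\qquad \#\{z\in Z_1\cap\Sigma:\theta\in\Gamma_{e(z)}\}\lesssim\#Z/T.
$$
\end{lemma}
\begin{proof}
We proceed in stages $j=1,\ldots,d-1$. In stage $j$, as long as some affine $j$-flat $V$ has at least $T^j$ of the remaining points within distance $1$, we remove these points as one group. To all of them we assign one unit vector $e$ parallel to $V$. Let $Z_0$ be what remains at the end. The first bound holds because stage $d-1$ has stopped.

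Consider a group from stage $j$, and suppose that $\theta\cdot e\geq1/4$. Then $V':=V\cap\{\theta\cdot x=t\}$ is a $(j-1)$-flat. A point of the group in $\Sigma$ is within distance $1$ of some $v\in V$ with $|\theta\cdot v-t|\leq2$. Moving $v$ parallel to $e$ by at most $8$ brings it to $V'$. So the point lies in the $9$-neighborhood of $V'$, which is covered by the $1$-neighborhoods of $O(1)$ translates of $V'$.

Consequently the group has $O(T^{j-1})$ points in $\Sigma$. For $j\geq2$ this is because its points survived stage $j-1$, and for $j=1$ it is because $Z$ is $1$-separated. Stage $j$ creates at most $\#Z/T^j$ groups, and the second bound follows.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
For every $d\geq2$ we have
$$
\frac{n^{1-1/d}}{(\log n)^{d+1}}\lesssim D_1(n,d)\lessapprox n^{1-1/d}.
$$
\end{theorem}
\begin{proof}
We begin with the upper bound. Let $S:=\SW_1(X,Y)$, so that $\iint|h|\,dt\,d\theta\leq S$. We claim that
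\begin{equation}\label{eq:unit1}
\|\chi*\mu\|_1\lessapprox n^{1-1/d}S+n^{-5}.
\end{equation}
By (\ref{eq:tail}), the set $\{z:N(z)=0\}$ contributes $O(n^{-19})$ to $\int|q|$. Fix $u\in[0,1)^d$ and a power of two $N\in[1,2n]$, and set
$$
Z:=\{z\in u+\Z^d:N\leq N(z)<2N\}.
$$
Since $\sum_{z\in u+\Z^d}N(z)\lesssim L^dn$, we have $\#Z\lessapprox n/N$. Apply Lemma \ref{le:split} with $T:=n^{1/d}$. Summing its bounds over parallel slabs gives, for all $(\theta,t)$,
$$
\sum_{z\in Z_0}\frac1{(1+|t-\theta\cdot z|)^2}\lesssim n^{1-1/d},\qquad
\sum_{z\in Z_1}\frac{\1_{\Gamma_{e(z)}}(\theta)}{(1+|t-\theta\cdot z|)^2}\lessapprox\frac{n^{1-1/d}}N.
$$
Use Lemma \ref{le:weak} on $Z_0$ and Lemma \ref{le:strong} on $Z_1$. The factor $N$ lost in Lemma \ref{le:strong} is cancelled by the second bound, and we get
\begin{align*}
\sum_{z\in Z}|q(z)|&\lessapprox\sum_{z\in Z_0}I(z,\Sp^{d-1})+N\sum_{z\in Z_1}I(z,\Gamma_{e(z)})+n^{-9}\\
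&\lessapprox n^{1-1/d}S+n^{-9}.
\end{align*}
Summing over $N$ and integrating over $u$ proves (\ref{eq:unit1}).

Applied to $X/s$ and $Y/s$, (\ref{eq:unit1}) reads $s\|\chi_s*\mu\|_1\lessapprox n^{1-1/d}S+sn^{-5}$. With $W:=W_1(X,Y)$, Lemma \ref{le:scales} now gives
$$
W\lessapprox n^{1-1/d}S+n^{-5}W.
$$
For large $n$ the last term is absorbed, and the upper bound follows.

We turn to the lower bound. It rests on the known phenomenon that a lattice has only polylogarithmic mean discrepancy with respect to randomly rotated polyhedra (see \cite{BCT}). Let $k$ be the largest even integer with $k^d\leq2n$. Let $X$ and $Y$ consist of the points of $\{0,\ldots,k-1\}^d$ with even and odd coordinate sum respectively, padded with common far-away points. Then $W_1(X,Y)=k^d/2$ and
$$
|\widehat\mu(\xi)|=\prod_{j=1}^d\Bigl|\frac{\sin(k\xi_j/2)}{\cos(\xi_j/2)}\Bigr|.
$$
Each factor is the modulus of a shifted Dirichlet kernel. So the integral of $|\widehat\mu|$ over any unit cube is $O((\log k)^d)$. Also $|\widehat\mu(\xi)|\lesssim\min(1,k|\xi|)$ for $|\xi|\leq1$.

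Put $R:=k^d$. The function $h(\theta,\cdot)$ is supported in an interval of length $k\sqrt d$. Hence (\ref{eq:BV}) and (\ref{eq:h}) give
$$
W_1(\theta)\lesssim1+k\,\|h(\theta,\cdot)*\varphi_{1/R}\|_\infty\lesssim1+k\int_0^R|\widehat\mu(\rho\theta)|\frac{d\rho}\rho.
$$
Averaging over $\theta$, we obtain
$$
\SW_1(X,Y)\lesssim1+k\int_{|\xi|\leq R}\frac{|\widehat\mu(\xi)|}{|\xi|^d}\,d\xi\lesssim k(\log k)^{d+1}.
$$
Thus $D_1(n,d)\gtrsim k^{d-1}/(\log k)^{d+1}$, as required.
\end{proof}

\subsection{Persistence Diagrams}

A persistence diagram is a finite multiset of points above the diagonal of $\R^2$. The distance $d_1(P,Q)$ between two diagrams is the least total length of a partial matching, where each unmatched point pays its distance to the diagonal. We use Euclidean lengths; other norms change only the constants. With $\Pi$ the orthogonal projection onto the diagonal, the sliced distance of \cite{CCO} is, up to normalization,
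$$
\SW(P,Q):=\SW_1(P\cup\Pi Q,\;Q\cup\Pi P).
$$
It is shown in \cite{CCO} that $n^{-2}d_1\lesssim\SW\lesssim d_1$ for diagrams with at most $n$ points.

\begin{corollary}
Let $C_n$ be the least constant such that $d_1(P,Q)\leq C_n\SW(P,Q)$ for all diagrams with at most $n$ points. Then $n^{1/2}(\log n)^{-3}\lesssim C_n\lessapprox n^{1/2}$.
\end{corollary}
\begin{proof}
A matching between $P\cup\Pi Q$ and $Q\cup\Pi P$ induces a partial matching between $P$ and $Q$ of no greater cost. Hence $C_n\leq D_1(2n,2)$.

Conversely, let $P$ and $Q$ be the two classes of the $k\times k$ grid used above. Place the grid with one axis parallel to the diagonal and at distance at least $1$ from it. Since $k$ is even, $\Pi P=\Pi Q$ as multisets. So the added points do not change $\mu$, and $\SW(P,Q)\lesssim k(\log k)^3$. On the other hand $d_1(P,Q)\geq k^2/2$.
\end{proof}

\section{Quadratic Cost and Sorting Embeddings}

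\subsection{The Case $p=2$}

In this subsection $S:=\SW_2(X,Y)$. By (\ref{eq:h}) and the Cauchy--Schwarz inequality, $|\widehat\mu(\rho\theta)|\leq|\rho|\sqrt n\,W_2(\theta)$. Plancherel's theorem therefore gives
\begin{equation}\label{eq:low}
\|\chi*\mu\|_2^2+\|\chi_{1/8}*\mu\|_2^2\lesssim nS^2.
\end{equation}
At finer scales we need an inequality of large sieve type for the coefficients
$$
w_\sigma(z):=\sigma^d(\psi_\sigma*\mu)(z)=\int\psi\bigl((x-z)/\sigma\bigr)\,d\mu(x).
$$

\begin{lemma}\label{le:sieve}
Let $0<\sigma\leq1$ and let $Z\subset\R^d$ be a finite $1$-separated set. Then
$$
\sigma\sum_{z\in Z}|w_\sigma(z)|^2\lesssim S^2\Bigl(n+\max_{z\in Z}\int\frac{d\omega(x)}{\sigma+|x-z|}\Bigr).
$$
\end{lemma}
\begin{proof}
Put $c_z:=w_\sigma(z)$ and $f(x):=\sum_zc_z\psi((x-z)/\sigma)$, so that $\int f\,d\mu=\sum_zc_z^2$. By Fourier inversion, $f(x)=\int u_\theta(\theta\cdot x/\sigma)\,d\theta$, where
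$$
u_\theta(t):=C_d\sum_zc_z\int_0^\infty\widehat\psi(\rho\theta)\rho^{d-1}e^{i\rho(t-\theta\cdot z/\sigma)}\,d\rho.
$$
Set $E_\theta(r):=\sum_{j=0}^2\int_{-1}^1|u_\theta^{(j)}(r+t)|^2dt$. On $[r-1,r+1]$, both $|u_\theta|^2$ and $|u_\theta'|^2$ are $O(E_\theta(r))$. Treating $|r-r'|\leq1$ and $|r-r'|>1$ separately, we get
$$
|u_\theta(r)-u_\theta(r')|^2\lesssim|r-r'|^2\bigl(E_\theta(r)+E_\theta(r')\bigr).
$$
Pair the projections of $X$ and $Y$ in sorted order and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:dual}
\Bigl(\sum_zc_z^2\Bigr)^2\lesssim\sigma^{-2}S^2\iint E_\theta(\theta\cdot x/\sigma)\,d\theta\,d\omega(x).
\end{equation}

Fix $x$, and translate so that $x=0$. For $j\leq2$ and $|t|\leq1$ we can write
$$
u_\theta^{(j)}(t)=\sum_zc_z\int a(\rho)e^{-i\rho\theta\cdot z/\sigma}\,d\rho.
$$
Here $a$ is supported in $[1/4,1]$, each of its derivatives is bounded uniformly in $j$ and $t$, and $a$ does not depend on $\theta$ because $\psi$ is radial. Expand $\int|u_\theta^{(j)}(t)|^2d\theta=\sum_{z,z'}c_zc_{z'}M(z,z')$. In the triple integral defining the Hermitian matrix $M$, substitute $\rho'=\tau\rho$ and $\xi=\rho\theta$. Then
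$$
M(z,z')=C_d'\int_{1/4}^4\int_{\R^d}a(|\xi|)\overline{a(\tau|\xi|)}\,|\xi|^{2-d}e^{-i\xi\cdot(z-\tau z')/\sigma}\,d\xi\,d\tau.
$$
The inner integral is the Fourier transform of a smooth bump, so
$$
\sum_z|M(z,z')|\lesssim\int_{1/4}^4\Psi(\tau z')\,d\tau,\qquad \Psi(y):=\sum_{z\in Z}\bigl(1+|z-y|/\sigma\bigr)^{-d-2}.
$$
Since $Z$ is $1$-separated, $\Psi\lesssim1$, and the integral of $\Psi$ over any unit segment is $O(\sigma)$. Hence
$$
\sum_z|M(z,z')|\lesssim\min\Bigl(1,\frac{\sigma(1+|z'|)}{|z'|}\Bigr)\lesssim\sigma+\frac\sigma{\sigma+|z'|}.
$$
Using $2|c_zc_{z'}|\leq c_z^2+c_{z'}^2$ and undoing the translation, we find
$$
\int E_\theta(\theta\cdot x/\sigma)\,d\theta\lesssim\sigma\sum_zc_z^2\Bigl(1+\frac1{\sigma+|x-z|}\Bigr).
$$
Substituting this into (\ref{eq:dual}) proves the lemma.
\end{proof}

In the next proof we discard the fine coefficients at places where the points are crowded. We then use the fact that $\mu$ gives integer mass to every ball. Convolving with the indicator of a ball is borrowed from Beck's Fourier method in discrepancy theory \cite{BC}.

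\begin{theorem}\label{th:two}
For every $d\geq2$ we have $D_2(n,d)\lessapprox n^{3/4}$.
\end{theorem}
\begin{proof}
We shall show that for every $\Lambda\in[n,n^2]$,
\begin{equation}\label{eq:unit2}
\|\chi*\mu\|_1\lessapprox n^{3/4}S+\sqrt n\,\Lambda S^2+n/\Lambda.
\end{equation}
Granting this, take $\Lambda$ to be the point of $[n,n^2]$ nearest to $n^{1/4}/S$ (with $\Lambda=n^2$ if $S=0$). Then $\|\chi*\mu\|_1\lessapprox n^{3/2}S^2+n^{3/4}S+n^{-1}$. After rescaling, Lemma \ref{le:scales} shows that $W:=W_2(X,Y)$ satisfies
$$
W^2\lessapprox n^{3/2}S^2+n^{3/4}SW+W^2/n,
$$
and the theorem follows.

To prove (\ref{eq:unit2}), recall that the set $\{N(z)=0\}$ contributes $O(n^{-19})$ to $\int|q|$. The set where $\omega(B(z,10L))>\sqrt n$ has measure $\lessapprox\sqrt n$. By (\ref{eq:low}) and the Cauchy--Schwarz inequality, it contributes $\lessapprox n^{3/4}S$. It remains to estimate $\int_U|q|$, where
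$$
U:=\{z:N(z)\geq1,\ \omega(B(z,10L))\leq\sqrt n\}.
$$
Let $U_j$ be the $jL$-neighborhood of $U$. Note that $|U_3|\lessapprox n$.

\smallskip
{\em Step 1: discarding coefficients.}
Let $\sigma_0$ be a power of two in $[n^{-3},2n^{-3}]$, and let $\sigma$ run over the powers of two in $[\sigma_0,1/16]$. Call $(z,\sigma)$ {\em crowded} if $\omega(B(z,\rho))>\Lambda\rho$ for some $\rho\geq\sigma$. Any such $\rho$ is less than $2$. By Vitali's covering lemma there are balls $B(z_i,\rho_i)$ with $\sum_i\rho_i\leq2n/\Lambda$ such that, for every crowded $(z,\sigma)$, the ball $B(z,L\sigma)$ lies in some $B(z_i,7L\rho_i)$.

Let $\mathcal E$ be the set of $x$ for which the sphere $\partial B(x,1)$ meets some $B(z_i,7L\rho_i)$ or passes within $L\sigma_0$ of an atom of $\omega$. Then
$$
|\mathcal E|\lessapprox\sum_i\rho_i+n\sigma_0\lesssim n/\Lambda.
$$
Put $G_\sigma:=\{z\in U_3:(z,\sigma)\text{ is not crowded}\}$ and
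$$
g:=\chi_{1/8}*\mu+\sum_\sigma\tilde\psi_\sigma*\bigl(\1_{G_\sigma}\cdot(\psi_\sigma*\mu)\bigr),\qquad H:=\1_B*g.
$$
Since $\chi*\chi_{1/8}=\chi$ and $\chi*\tilde\psi_\sigma=0$, we have $q=\chi*g=\zeta*H$. Also $\|H\|_1\lessapprox n$. So (\ref{eq:tail}) gives
\begin{equation}\label{eq:qH}
\int_U|q|\lesssim\int_{U_1}|H|+n^{-18}.
\end{equation}

\smallskip
{\em Step 2: integrality.}
Let $x\in U_1\setminus\mathcal E$. If every $G_\sigma$ were replaced by $\R^d$, then $g$ would equal $\chi_{\sigma_0}*\mu$. Hence
$$
(\1_B*\chi_{\sigma_0}*\mu)(x)-H(x)=\sum_\sigma\int_{z\notin G_\sigma}(\1_B*\tilde\psi_\sigma)(x-z)\,(\psi_\sigma*\mu)(z)\,dz.
$$
If $z\notin G_\sigma$, then either $z\notin U_3$ or $(z,\sigma)$ is crowded. In both cases $z$ is at distance at least $L\sigma$ from $\partial B(x,1)$. Since $\int\tilde\psi=0$, (\ref{eq:tail}) shows that the first factor is $O(n^{-20})$. As $\|\psi_\sigma*\mu\|_1\lesssim n$, the right side is $O(n^{-18})$.

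No atom is within $L\sigma_0$ of the sphere, so $(\1_B*\chi_{\sigma_0}*\mu)(x)=\mu(B(x,1))+O(n^{-19})$. Thus $H(x)$ is within $O(n^{-18})$ of an integer, and therefore
$$
|H(x)|\leq2H(x)^2+O(n^{-18}).
$$
On $\mathcal E$ we use $|H|\leq1+H^2$. Together with (\ref{eq:qH}), this gives
\begin{equation}\label{eq:int}
\int_U|q|\lessapprox\|H\|_2^2+n/\Lambda.
\end{equation}

\smallskip
{\em Step 3: the norm of $H$.}
We have $|\widehat{\1_B}(\xi)|\lesssim|\xi|^{-(d+1)/2}$. By Plancherel's theorem and (\ref{eq:low}),
$$
\|H\|_2^2\lessapprox nS^2+\sum_\sigma\sigma^{1-d}\int_{G_\sigma}|w_\sigma|^2.
$$
The points farther than $L\sigma$ from every atom contribute $O(n^{-18}\sigma^d)$ to the last integral. If a unit lattice cube $Q$ meets $U_3$, then at most $\sqrt n$ atoms lie within $L\sigma$ of $Q$. So the other points of $Q$ form a set of measure $\lessapprox\sqrt n\,\sigma^d$. Hence
$$
\sigma^{1-d}\int_{G_\sigma}|w_\sigma|^2\lessapprox\sqrt n\,\sigma\sum_Q\sup_{Q\cap G_\sigma}|w_\sigma|^2+n^{-18}.
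$$
Split the cubes into $2^d$ parity classes. Points chosen one from each cube of a class are $1$-separated. For $z\in G_\sigma$, summing over dyadic annuli gives $\int(\sigma+|x-z|)^{-1}d\omega(x)\lesssim\Lambda\log n$. By Lemma \ref{le:sieve},
$$
\sigma\sum_Q\sup_{Q\cap G_\sigma}|w_\sigma|^2\lessapprox\Lambda S^2.
$$
So $\|H\|_2^2\lessapprox\sqrt n\,\Lambda S^2+n^{-18}$, and (\ref{eq:int}) completes the proof of (\ref{eq:unit2}).
\end{proof}

\subsection{Bounds Independent of the Dimension}

A Gaussian projection to a fixed dimension removes the dependence on $d$.

\begin{corollary}
As $n\to\infty$ we have
$$
\sup_dD_1(n,d)=n^{1+o(1)},\qquad \sup_dD_2(n,d)\leq n^{3/4+o(1)}.
$$
\end{corollary}
\begin{proof}
Fix $k\geq2$ and let $G$ be a $k\times d$ standard Gaussian matrix. For $v\neq0$ we have $\mathbb P(|Gv|\leq\delta|v|)\leq\delta^k$. Take $\delta:=(4n^2)^{-1/k}$. By a union bound over the differences $x_i-y_j$, we have $W_p(GX,GY)\geq\delta W_p(X,Y)$ with probability at least $3/4$.

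By homogeneity, $\SW_p(X,Y)^p=\mathbb E\,W_p(g)^p/\mathbb E|g_1|^p$ for a standard Gaussian vector $g\in\R^d$. For each $\theta\in\Sp^{k-1}$ the vector $G^\top\theta$ is standard Gaussian. So $\mathbb E\,\SW_p(GX,GY)^p\leq C_k\SW_p(X,Y)^p$. It follows that
$$
D_p(n,d)\leq C_k'\,n^{2/k}D_p(n,k)\qquad\text{for all }d.
$$
Since $k$ is arbitrary, Theorems \ref{th:main} and \ref{th:two} give the upper bounds. The lower bound for $p=1$ follows from Theorem \ref{th:main} with $d$ fixed and arbitrarily large.
\end{proof}

\subsection{Finitely Many Directions}

The $p$-distortion of $\beta_A$ is the ratio of its best upper and lower Lipschitz constants, as a map from the clouds with the metric $W_p$ into $\ell_p^{nm}$. Set $\alpha_1:=1-1/d$ and $\alpha_2:=3/4$.

\begin{theorem}
Let $d\geq2$ and $p\in\{1,2\}$. For every $A\neq0$, the $p$-distortion of $\beta_A$ is at least $D_p(n,d)$. Conversely, let the rows of $A$ be independent and uniform on $\Sp^{d-1}$, with
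$$
m\geq C_d\,n^{1+p\alpha_p}(\log n)^{C_d}.
$$
Then with probability at least $1-e^{-n}$, the $p$-distortion of $\beta_A$ is $\lessapprox n^{\alpha_p}$.
\end{theorem}
\begin{proof}
The average of $\|\beta_A(RX)-\beta_A(RY)\|_p^p$ over all rotations $R$ is a constant multiple of $\SW_p(X,Y)^p$, while $W_p$ is rotation invariant. This proves the first claim.

For the second, fix $X,Y$ with $W_p(X,Y)>0$ and put $\Phi(\theta):=W_p(\theta)^p/W_p(X,Y)^p\in[0,1]$. By Theorems \ref{th:main} and \ref{th:two}, $\int\Phi\,d\theta\geq\gamma$ for some $\gamma\in(0,1/2)$ that is independent of $X,Y$ and satisfies $\gamma^{-1}\lessapprox n^{p\alpha_p}$. Thus $\int_{\gamma/2}^1\mathbb P(\Phi>\tau)\,d\tau\geq\gamma/2$. So there is $\tau\in(0,1]$ with
$$
\tau\,\mathbb P(\Phi>\tau)\geq\eta:=\frac\gamma{2\log(2/\gamma)}.
$$

Consider the class of sets $\{\theta:W_p(\theta)^p>t\}$, indexed by $(X,Y,t)\in\R^{2nd+1}$. We use the fact that $r$ polynomials of degree at most $2$ in $l$ variables have at most $(Cr)^l$ sign patterns \cite{PR}. Given $k$ directions, the orders of the $2n$ projections in all of them are fixed by the signs of $O(kn^2)$ linear forms. Once these orders are fixed, membership of each direction is decided by one polynomial of degree at most $2$. So the class cuts out at most $(Ckn)^{O(nd)}$ subsets of the $k$ directions, and its VC dimension is $O(nd\log(nd))$.

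By Theorem \ref{th:VC}, with probability at least $1-e^{-n}$ we have, for all $X,Y$ simultaneously,
$$
\frac\eta2\leq\frac1m\sum_{j=1}^m\Phi(a_j)\leq1.
$$
The $p$-distortion is then at most $(2/\eta)^{1/p}\lessapprox n^{\alpha_p}$.
\end{proof}

\begin{remark}
For $p=1$ and fixed $d$, random directions are therefore optimal among all sorting embeddings, up to logarithmic factors. For $p=2$ we do not know whether the exponent $3/4$ can be lowered to $1/2$.
\end{remark}

\section{Appendix: Proof of Lemma \ref{le:scales}}

Consider the truncated cost $c(x,y):=\min(|x-y|,W)^p$. Its optimal assignment cost is still $W^p$, because a matching with a truncated pair already costs at least $W^p$. By linear programming duality there are numbers $u_i,v_j$ with
$$
u_i-v_j\leq c(x_i,y_j),\qquad \sum_iu_i-\sum_jv_j=W^p,\qquad \max_iu_i=0.
$$
Set $f_0(w):=\max_i\,(u_i-c(x_i,w))$. For $p=1$ let $f:=f_0$, and for $p=2$ let
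$$
f(z):=\inf_w\bigl(f_0(w)+2|z-w|^2\bigr).
$$
In both cases $-W^p\leq f\leq0$, $f(x_i)\geq u_i$ and $f(y_j)\leq f_0(y_j)\leq v_j$. Hence $\int f\,d\mu\geq W^p$.

We claim that
\begin{equation}\label{eq:second}
|f(z+y)+f(z-y)-2f(z)|\leq4|y|^p.
\end{equation}
For $p=1$ this holds because $f$ is $1$-Lipschitz. For $p=2$, the function $f(z)-2|z|^2$ is an infimum of affine functions, so it is concave. The function $f_0(w)+|w|^2$ is a maximum of convex functions. Therefore
$$
f(z)+2|z|^2=\inf_w\bigl(f_0(w)+|w|^2+|2z-w|^2\bigr)
$$
is a partial infimum of a jointly convex function, so it is convex. This proves (\ref{eq:second}). Since $\chi$ is even and $\int\chi=1$, it follows that $\|f-f*\chi_s\|_\infty\lesssim s^p$.

Let $J:=\lceil2\log_2n\rceil$. Put $g_0:=f*\chi_{s_0}$ and $g_j:=f*\chi_{s_j}-f*\chi_{s_{j-1}}$ for $1\leq j\leq J$. Then $\|g_j\|_\infty\lesssim s_j^p$ and $g_j=g_j*\chi_{s_{j+1}}$, so
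$$
\Bigl|\int g_j\,d\mu\Bigr|\lesssim s_j^p\,\|\chi_{s_{j+1}}*\mu\|_1.
$$
The remainder $f-\sum_jg_j=f-f*\chi_{s_J}$ contributes $O(ns_J^p)=O(W^p/n)$ to $\int f\,d\mu$, which is at most $W^p/2$ for large $n$. Summing over $j$ proves the lemma. \qed

\end{document}
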